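\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\I}{Im}
\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\CC}{\underline{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dbar}{D^{\varphi}_{\bar z}}

\begin{document}

\title[Twistor lifts of harmonic maps into $G_2/\mathrm{SO}(4)$]
{A short construction of twistor lifts for harmonic maps into $G_2/\mathrm{SO}(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Svensson and Wood that the harmonic maps
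from a Riemann surface to $G_2/\mathrm{SO}(4)$ which admit a twistor lift are
exactly the nilconformal ones. Regarding the map as a bundle of associative
subspaces, we read off the lift from the last non-zero image of that bundle under
the powers of the derivative. The same construction determines the twistor space
and shows that the lift is unique.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{harmonic map} is a critical point of the Dirichlet energy. When the domain
is a Riemann surface, many harmonic maps can be obtained by projecting holomorphic
curves from an almost complex manifold which fibres over the target. For an inner
symmetric space of a compact group $G$, F.~E.\ Burstall and J.~H.\ Rawnsley
\cite{BR} constructed such \emph{twistor spaces}: they are flag manifolds of $G$
with an almost complex structure called $J_2$. A \emph{twistor lift} of a harmonic
map is a $J_2$-holomorphic map which projects to it, and one asks which harmonic
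maps have one.

The space $G_2/\SO4$ has three twistor spaces of this kind, $T_1$, $T_2$ and $T_3$,
see \S\ref{subsec:twistor}. Call a map \emph{nilconformal} if the $(1,0)$-part of
its derivative is nilpotent (Definition \ref{def:nil}). Throughout, $M$ is a
connected Riemann surface, compact or not. Our purpose is to give a simple proof of
the following result of M.~Svensson and J.~C.\ Wood.

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{th:main}
Let $\varphi:M\to G_2/\SO4$ be harmonic. Then $\varphi$ admits a twistor lift
$M\to T_s$ for some $s\in\{1,2,3\}$ if and only if $\varphi$ is nilconformal.
\end{theorem}

We also prove their sharper form of it, in which $s$ is specified and the lift is
unique, see Theorem \ref{th:unique}.

The case $M=S^2$ goes back to \cite{BR}. Analogous theorems are due to Burstall
\cite{B} for complex Grassmannians, to Svensson and Wood \cite{J2} for the
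classical inner symmetric spaces, and to N.~Correia, R.~Pacheco and Svensson
\cite{CPS} for the Cayley plane. The last of these uses the classification of
nilpotent orbits, which we shall not need.

We now describe the argument. View $\varphi$ as a rank $3$ subbundle of
$M\times\cn^7$, and its derivative as a holomorphic endomorphism $A$ of that trivial
bundle. In \cite{SW} there is a separate construction for each $T_s$. Each starts
from a different image of a power of $A$ and, according to the rank of that image,
finds a maximally isotropic subbundle of $\varphi^\perp$ with a prescribed
orientation; for $T_3$ this takes two stages, each with its own cases. We use
instead a single bundle, the last non-zero term $L$ of the sequence
$\varphi, A(\varphi), A^2(\varphi),\dots$. By Leibniz's formula the vector product
vanishes on $L$. So $L$ is itself a twistor lift, unless it is a line subbundle of
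$\varphi^\perp$. In that case its annihilator $L^a$ has rank $3$, and the lift comes
from the nilpotency of $A$ on the rank $2$ bundle $L^a/L$. Orientations play no
part.

Several ingredients come from earlier work. Lifts are built from the images of
powers of $A$ in \cite{B,J2}, and annihilators are used to describe flags for $G_2$
in \cite{CP}. When $A^2(\varphi)=0$, our construction, including its use of the
Leibniz rule, reduces to that of \cite[Lemma 3.6]{SW}. The annihilator of the image
of a top power of $A$ also occurs in \cite[\S4.1.1]{CPS}. What we add is that the
one bundle $L$ settles all cases.

In \S\ref{sec:prelims} we prove the one algebraic lemma required, and in
\S\ref{sec:lifts} we construct the lifts and prove their uniqueness. In
\S\ref{sec:Lie} we derive the known descriptions of the $T_s$ and of their
$J_2$-holomorphic curves from the definitions, for all three spaces at once, so that
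no result of \cite{SW} is assumed.

\section{Preliminaries}\label{sec:prelims}

\subsection{The vector product and annihilators}\label{subsec:product}

Identify $\rn^7$ with the imaginary octonions. Extend the Euclidean inner product
$(\cdot,\cdot)$ and the vector product $u\times v=\I(uv)$ complex-bilinearly to
$\cn^7$. The vector product is skew-symmetric and satisfies
\begin{equation}\label{double}
u\times(u\times v)=(u,v)u-(u,u)v\,;
\end{equation}
see \cite{HL} for this and the other standard facts recalled here. The automorphism
group $G_2$ of the octonions preserves both products, so its complexified Lie
algebra $\g$ consists of \emph{skew-symmetric derivations} of $(\cn^7,\times)$.

For a subspace $V$ of $\cn^7$, let $V^\perp$ be its Hermitian orthogonal complement,
and write $U\ominus V=U\cap V^\perp$. The \emph{polar} and the \emph{annihilator} of
$V$ are
\[
V^\circ=\{u:(u,V)=0\}\qquad\text{and}\qquad V^a=\{u:u\times V=0\}.
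\]
We call $V$ \emph{isotropic} if $(V,V)=0$.

A $3$-dimensional subspace of $\rn^7$ is \emph{associative} if it is closed under
$\times$. These subspaces form a single orbit of $G_2$, which is the symmetric space
$G_2/\SO4$. We identify each of them with its complexification $E$. The bilinear
form is non-degenerate on $E$ and on $E^\perp$, so their isotropic subspaces have
dimension at most $1$ and $2$, respectively. The reflection $\sigma_E$, equal to $1$
on $E$ and $-1$ on $E^\perp$, belongs to $G_2$: for $E=\I\mathbb H$ it is the
automorphism $a+be\mapsto a-be$ of $\mathbb O=\mathbb H\oplus\mathbb He$. The map
$E\mapsto\sigma_E$ is the totally geodesic Cartan embedding of $G_2/\SO4$ in $G_2$.

The next lemma is known (cf.\ \cite[\S2]{CP} and \cite[Lemma 2.4]{SW}); we give a
direct proof.

\begin{lemma}\label{le:ann}
Let $\ell$ be an isotropic line in $\cn^7$.

{\rm(i)} The annihilator $\ell^a$ is isotropic, has dimension $3$ and contains
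$\ell$.

{\rm(ii)} Suppose that $\ell\subset E^\perp$ with $E$ associative, and set
$W=\ell^a\cap E^\perp$, $q=\ell^a\cap E$. Then $\ell^a=W\oplus q$, $\dim W=2$,
$\dim q=1$ and $W\times W=0$.
\end{lemma}

\begin{proof}
(i) Let $u$ span $\ell$ and set $Rv=u\times v$, so that $\ell^a=\ker R\supset\ell$.
By \eqref{double}, $R^2v=(u,v)u$. Thus $6=\dim\ker R^2\le 2\dim\ker R$. If $Rv=0$,
the same formula gives $(u,v)=0$, and then $0=v\times(v\times u)=-(v,v)u$. So
$\ker R$ is isotropic, and its dimension cannot exceed $3$.

(ii) The automorphism $\sigma_E$ preserves $\ell$, hence also $\ell^a$, so
$\ell^a=W\oplus q$. By isotropy $\dim W\le2$ and $\dim q\le 1$, and by (i) both are
equalities. Finally, $W$ has a basis $\{u,v\}$ with $u\in\ell$, and $u\times v=0$.
\end{proof}

\subsection{The three twistor spaces}\label{subsec:twistor}

We use the same models of the twistor fibrations $\pi_s:T_s\to G_2/\SO4$ as
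\cite[\S2.3]{SW}; they are checked against the Lie-theoretic definition in
\S\ref{subsec:canonical}. In the following table, $W$ and $D$ are isotropic planes
and $\ell$ is an isotropic line in $\cn^7$.
\begin{equation}\label{models}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 & \text{points} & \text{fibre over } E\\ \hline
T_1 & W \text{ with } W\times W=0 & W\subset E^\perp\\
T_2 & \ell & \ell\subset E\\
T_3 & (\ell,D) \text{ with } \ell\subset D\subset\ell^a
    & \ell\subset E^\perp \text{ and } D\ominus\ell\subset E
\end{array}
\end{equation}
Thus a map $M\to T_s$ consists of one or two subbundles of $\CC^7=M\times\cn^7$,
which we call its \emph{constituents}.

\section{Harmonic maps and twistor lifts}\label{sec:lifts}

\subsection{Harmonic maps into $G_2/\SO4$}\label{subsec:harmonic}

Regard a smooth map $\varphi:M\to G_2/\SO4$ as a subbundle of $\CC^7$, write
$-\varphi$ for $\varphi^\perp$, and set $\sigma=\sigma_\varphi:M\to G_2$. In a local
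complex coordinate $z$, define
\[
A=A^\varphi_z=\tfrac12\sigma^{-1}\sigma_z\,,\qquad \Dbar=\pa_{\zbar}+\ov A .
\]
We give $\CC^7$ the holomorphic structure with $\bar\pa$-operator $\Dbar$ \cite{KM},
so that a subbundle is \emph{holomorphic} when $\Dbar$ preserves its sections. By
\cite{U}, $\varphi$ is harmonic if and only if $A$ is a holomorphic endomorphism.
A change of coordinate multiplies $A$ by a nowhere zero holomorphic function, which
does not affect any of the subbundles constructed below.

Differentiating $\sigma^2=1$ shows that $\sigma$ anticommutes with $A$ and commutes
with $\Dbar$. Hence \emph{$\varphi$ and $\varphi^\perp$ are holomorphic subbundles,
and $A$ maps each into the other}.

Following K.~Uhlenbeck \cite{U}, we call a holomorphic $A$-invariant subbundle a
\emph{uniton}. Since $A$ and $\ov A$ have values in $\g$, both $P=A$ and $P=\Dbar$
satisfy $P(u\times v)=Pu\times v+u\times Pv$, as well as the corresponding rule for
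$(\cdot,\cdot)$. Applying these rules to the equations $u\times v=0$ and $(u,v)=0$
shows that
\begin{equation}\label{closure}
\begin{gathered}
\text{the annihilator of an isotropic uniton of rank $1$ is a uniton,}\\
\text{and the polar of any uniton is a uniton.}
\end{gathered}
\end{equation}

Recall also that the image of a holomorphic bundle map over $M$ agrees, off a
discrete set, with a unique holomorphic subbundle \cite[Proposition 2.2]{BW}; this
is called \emph{filling out zeros}.

\begin{definition}[\cite{B,SW}]\label{def:nil}
The map $\varphi$ is \emph{nilconformal} if some power of $A$ vanishes identically.
In that case $s(\varphi)$ is the smallest integer $s\ge1$ for which $A^{2s}$
vanishes on $(-1)^{s-1}\varphi$.
\end{definition}

\subsection{Construction of the lift}\label{subsec:construction}

We shall recognize twistor lifts by the following test, which restates
\cite[Lemma 3.4]{SW} together with the estimate in \cite[Proposition 4.6]{SW}. It is
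proved in \S\ref{subsec:test}.

\begin{lemma}\label{le:test}
Let $\psi:M\to T_s$ be smooth, with projection $\varphi=\pi_s\circ\psi$.

{\rm(i)} $\psi$ is $J_2$-holomorphic if and only if its constituents are unitons.

{\rm(ii)} If $\psi$ is $J_2$-holomorphic, then $\varphi$ is nilconformal and
$s(\varphi)\le s$.
\end{lemma}

Part (ii) is the `only if' half of Theorem \ref{th:main}. Since constant maps have
constant lifts, the `if' half follows from the next result.

\begin{theorem}\label{th:lift}
Suppose that $\varphi:M\to G_2/\SO4$ is harmonic, nilconformal and not constant. Let
$m$ be the largest integer such that $A^m|_\varphi$ is not identically zero, and let
$L$ be the subbundle obtained from $A^m(\varphi)$ by filling out zeros. Then one of
the following holds.
\begin{enumerate}
\item[(a)] $m$ is even, and $L$ is a twistor lift of $\varphi$ into $T_2$.
\item[(b)] $m$ is odd, $L$ has rank $2$, and $L$ is a twistor lift into $T_1$.
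\item[(c)] $m$ is odd and $L$ has rank $1$. Set $W=L^a\cap\varphi^\perp$ and
$q=L^a\cap\varphi$. If $A|_W$ is identically zero, then $W$ is a twistor lift into
$T_1$. If not, then $(L,L\oplus q)$ is a twistor lift into $T_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ vanished on $\varphi$, then by skew-symmetry it would vanish on
$\varphi^\perp$ too, and $\varphi$ would be constant. Hence $m\ge1$, so $2m>m$ and
$A^{2m}(\varphi)=0$. For $u,v$ in a fibre of $\varphi$ we have
$u\times v\in\varphi$, so
\[
(A^mu,A^mv)=(-1)^m(A^{2m}u,v)=0,\qquad
\binom{2m}{m}A^mu\times A^mv=A^{2m}(u\times v)=0\,;
\]
the other terms in Leibniz's formula vanish because $A^{m+1}(\varphi)=0$. By
continuity, at every point of $M$,
\[
(L,L)=0,\qquad L\times L=0,\qquad A(L)=0,\qquad L\subset(-1)^m\varphi .
\]
In particular, $L$ is a non-zero isotropic uniton. It has rank $1$ if $m$ is even,
and rank $1$ or $2$ if $m$ is odd. Cases (a) and (b) now follow from \eqref{models}
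and Lemma \ref{le:test}(i).

In case (c), Lemma \ref{le:ann} shows that $W$ and $q$ are subbundles of ranks $2$
and $1$ with $L^a=W\oplus q$, and that $W$ and $(L,L\oplus q)$ are smooth lifts of
$\varphi$ into $T_1$ and $T_3$. By \eqref{closure}, $L^a$ is a uniton, so $W$ and
$q$ are holomorphic and $A$ maps each into the other. If $A|_W=0$, then $W$ is a
uniton. Otherwise $A(W)=q$ off a discrete set. Now $A^2$ induces a nilpotent, hence
zero, endomorphism of the line bundle $W/L$. So $A(q)=A^2(W)\subset L$ off that set,
and $A(q)\subset L$ everywhere by continuity. Thus $L\oplus q$ is a uniton. In
either case Lemma \ref{le:test}(i) completes the proof.
\end{proof}

\subsection{Uniqueness of the lift}\label{subsec:unique}

We next recover \cite[Theorem 3.5]{SW}. It follows in particular that our lifts
coincide with those constructed there.

\begin{theorem}\label{th:unique}
For $\varphi$ as in Theorem \ref{th:lift} we have $s(\varphi)\le 3$, and the lift
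given by that theorem is the one and only twistor lift of $\varphi$ into
$T_{s(\varphi)}$.
\end{theorem}

\begin{proof}
Suppose that our lift goes into $T_s$. Then $s(\varphi)\le s$ by Lemma
\ref{le:test}(ii), and we first show equality. For $s=1$ there is nothing to prove.
For $s=2$ we have $m\ge2$, so $s(\varphi)\ne1$. Let $s=3$. If $m$ were $1$, then
$(A(W),\varphi)=(W,A(\varphi))\subset(W,L)=0$, contrary to $A|_W\ne0$. So $m\ge3$
and $s(\varphi)\neq1$. Suppose that $s(\varphi)=2$, i.e., $A^4(\varphi^\perp)=0$.
Then $A^5(\varphi)=0$; as $m$ is odd, this gives $m=3$ and so $A^4=0$. At some point
$A^3$ is non-zero, and being skew-symmetric it has rank at least $2$. There $A$ has
two Jordan blocks of size $4$, which is impossible in dimension $7$. Hence
$s(\varphi)=3$.

Now take any twistor lift of $\varphi$ into $T_s$, and let $V$ be its constituent of
least rank. Both $V$ and $L$ lie in $(-1)^s\varphi$. Since $A$ preserves $V$ and
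maps it into $(-1)^{s+1}\varphi$, we have $A(V)=0$. By skew-symmetry $(V,L)=0$, so
$V+L$ is isotropic at each point.

If $s=1$, then $V$ is maximally isotropic in $\varphi^\perp$, so $L\subset V$. In
case (b) this gives $V=L$. In case (c), $V\times V=0$ gives
$V\subset L^a\cap\varphi^\perp$, so $V=W$.

If $s=2$, then $V$ is maximally isotropic in $\varphi$, so $V=L$.

If $s=3$, suppose that $V\ne L$ at some point, and so on an open set. There $V+L$ is
maximally isotropic in $\varphi^\perp$ and lies in $\ker A$, whence
$A(\varphi)\subset(V+L)^\circ\cap\varphi^\perp=V+L$ and $A^2(\varphi)=0$. By
holomorphicity the last equation holds on all of $M$, contradicting $m\geq 3$. So
$V=L$. The other constituent $D$ satisfies $D\ominus L\subset L^a\cap\varphi=q$, so
$D=L\oplus q$.
\end{proof}

\section{Lie theory of the twistor spaces}\label{sec:Lie}

\subsection{The canonical fibrations}\label{subsec:canonical}

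We recall the definitions of \cite{BR} in the case of $G_2$. Fix a maximal torus and
simple roots $\alpha_1$ (short) and $\alpha_2$ (long). The non-zero \emph{canonical
elements} are the elements $\eta_1,\eta_2,\eta_3$ of the Lie algebra of the torus on
which $(\alpha_1,\alpha_2)$ takes the values $(0,\ii)$, $(\ii,0)$, $(\ii,\ii)$,
respectively. The twistor spaces are their adjoint orbits $\mathcal O_s$. For
$\xi\in\mathcal O_s$ and $j\in\mathbb Z$, let $V_j\subset\cn^7$ and $\g^j\subset\g$
be the $\ii j$-eigenspaces of $\xi$ and $\ad\xi$. Then $\g^j(V_k)\subset V_{j+k}$
and $\ov{\g^j}=\g^{-j}$. The twistor fibration sends $\xi$ to the fixed space
$E=\sum_jV_{2j}$ of the involution $\exp(\pi\xi)$. The map $X\mapsto[X,\xi]$
identifies $\sum_{j\ne0}\g^j$ with the complexified tangent space at $\xi$, and
$J_2$ is defined by taking as its $(1,0)$-space
\begin{equation}\label{J2}
\sum_{j>0,\ j\text{ odd}}\g^j\ \oplus\sum_{j<0,\ j\text{ even}}\g^j .
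\end{equation}

To obtain the models \eqref{models}, set $Z_k=\sum_{j\ge k}V_j$, so that
$Z_{1-k}=Z_k^\circ$. The weights of $\cn^7$ are $0$, $\pm\alpha_1$,
$\pm(\alpha_1+\alpha_2)$ and $\pm(2\alpha_1+\alpha_2)$ \cite[\S22.3]{FH}, and the
weight lines satisfy $\ell_\lambda\times\ell_\mu\subset\ell_{\lambda+\mu}$, where
$\ell_\nu=0$ if $\nu$ is not a weight. Put $\ell=\ell_{2\alpha_1+\alpha_2}$ and
$D=\ell\oplus\ell_{\alpha_1+\alpha_2}$. Then $\ell^a=D\oplus\ell_{\alpha_1}$ by
Lemma \ref{le:ann}(i). Evaluating the weights on $\xi=\eta_s$ gives $Z_{s+1}=0$ and
\begin{equation}\label{flags}
(Z_1,\dots,Z_s)=(D),\quad(\ell^a,\ell),\quad(\ell^a,D,\ell)
\qquad\text{for } s=1,2,3,\text{ respectively}.
\end{equation}
So sending $\xi$ to $Z_1$, $Z_2$ or $(Z_3,Z_2)$, respectively, defines an
equivariant map $\mathcal O_s\to T_s$. It is injective, because the image of $\xi$
determines every $Z_k$, and hence every $V_k=Z_k\ominus Z_{k+1}$. By Lemma
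\ref{le:ann}(i), $T_3$ is a $\cn P^1$-bundle over the quadric
$T_2\subset\cn P^6$, so it is connected of real dimension $12=\dim\mathcal O_3$. The
compact orbit $\mathcal O_3$ therefore fills $T_3$. Since $(\ell,D)\mapsto D$ and
$(\ell,D)\mapsto\ell$ map $T_3$ onto $T_1$ and $T_2$, the group $G_2$ is transitive
on these too. Thus $\mathcal O_s\cong T_s$ for each $s$.

The associative subspace $E=\sum_jV_{2j}$ satisfies the condition in the last column
of \eqref{models}, and no other one does. Indeed, for $s=1$ that condition forces
$E^\perp=W\oplus\ov W$. For $s=2,3$ it prescribes an isotropic line $p\subset E$,
which forces $E=p\oplus\ov p\oplus(p\times\ov p)$.

\subsection{Proof of Lemma \ref{le:test}}\label{subsec:test}

Regard $\psi$ as a map $\xi:M\to\mathcal O_s$, so that the $V_j$ and $Z_k$ become
subbundles of $\CC^7$. Write $\xi_z=[B,\xi]$, where $B=\sum_{j\ne0}B_j$ with
$B_j\in\g^j$, and split $B=B_{\rm odd}+B_{\rm even}$ by the parity of $j$. The
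operators $\pa_z-B$ and $\pa_{\zbar}-\ov B$ commute with $\xi$. Hence they preserve
the sections of each $V_j$, and commute with $\sigma=\exp(\pi\xi)$. In particular
$\sigma_z=[B,\sigma]$, so that
\[
A=\tfrac12(\sigma^{-1}B\sigma-B)=-B_{\rm odd}\,,\qquad
\Dbar=(\pa_{\zbar}-\ov B)+\ov{B_{\rm even}}\,.
\]

(i) An element of $\g$ preserves every $Z_k$ exactly when it lies in
$\sum_{j\ge0}\g^j$. So the $Z_k$ are all $A$-invariant if and only if $B_j=0$ for
odd $j<0$, and they are all holomorphic if and only if $B_j=0$ for even $j>0$. By
\eqref{J2}, $\psi$ is therefore $J_2$-holomorphic if and only if every $Z_k$ is a
uniton. By \eqref{flags} and $Z_{1-k}=Z_k^\circ$, the proper non-zero $Z_k$ are the
constituents of $\psi$, the bundle $\ell^a$ when $s\geq 2$, and the polars of these.
So (i) follows from \eqref{closure}.

(ii) If $\psi$ is $J_2$-holomorphic, then $A\in\sum_{j>0}\g^j$, so
$A(Z_k)\subset Z_{k+1}$ for all $k$. Now $Z_{-s}=\CC^7$,
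$Z_{1-s}\supset(-1)^{s-1}\varphi$ and $Z_{s+1}=0$. Hence $A^{2s+1}=0$, and $A^{2s}$
vanishes on $(-1)^{s-1}\varphi$. \qed

\begin{thebibliography}{99}

\bibitem{B} F.~E.\ Burstall,
\emph{A twistor description of harmonic maps of a $2$-sphere into a Grassmannian},
Math.\ Ann.\ \textbf{274} (1986), 61--74.

\bibitem{BR} F.~E.\ Burstall and J.~H.\ Rawnsley,
\emph{Twistor theory for Riemannian symmetric spaces},
Lecture Notes in Math.\ 1424, Springer, 1990.

\bibitem{BW} F.~E.\ Burstall and J.~C.\ Wood,
\emph{The construction of harmonic maps into complex Grassmannians},
J.\ Differential Geom.\ \textbf{23} (1986), 255--297.

\bibitem{CP} N.\ Correia and R.\ Pacheco,
\emph{Harmonic maps of finite uniton number into $G_2$},
Math.\ Z.\ \textbf{271} (2012), 13--32; arXiv:1007.4477.

\bibitem{CPS} N.\ Correia, R.\ Pacheco and M.\ Svensson,
\emph{Harmonic surfaces in the Cayley plane}, arXiv:1905.08353.

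\bibitem{FH} W.\ Fulton and J.\ Harris,
\emph{Representation theory. A first course},
Graduate Texts in Math.\ 129, Springer, 1991.

\bibitem{HL} R.\ Harvey and H.~B.\ Lawson,
\emph{Calibrated geometries}, Acta Math.\ \textbf{148} (1982), 47--157.

\bibitem{KM} J.-L.\ Koszul and B.\ Malgrange,
\emph{Sur certaines structures fibr\'ees complexes},
Arch.\ Math.\ \textbf{9} (1958), 102--109.

\bibitem{J2} M.\ Svensson and J.~C.\ Wood,
\emph{New constructions of twistor lifts for harmonic maps},
Manuscripta Math.\ \textbf{144} (2014), 457--502; arXiv:1106.1832.

\bibitem{SW} M.\ Svensson and J.~C.\ Wood,
\emph{Harmonic maps into the exceptional symmetric space $G_2/\mathrm{SO}(4)$},
J.\ London Math.\ Soc.\ \textbf{91} (2015), 291--319; numbering as in
arXiv:1303.7176.

\bibitem{U} K.\ Uhlenbeck,
\emph{Harmonic maps into Lie groups (classical solutions of the chiral model)},
J.\ Differential Geom.\ \textbf{30} (1989), 1--50.

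\end{thebibliography}

\end{document}
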